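\documentclass[letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\tran}{^{\mathsf T}}
\newcommand{\herm}{^{\mathsf H}}
\newcommand{\Lam}{\bm{\Lambda}}
\newcommand{\del}{\bm{\delta}}
\newcommand{\Ht}{\widetilde{\mathbf H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\clip}{clip}

\title{On the Convergence of Belief Propagation with Arbitrary Tensors:\\ Real Fixed Points are PPAD-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belief propagation (BP) is widely used to contract and to gauge quantum tensor networks. These uses require a BP fixed point. One always exists for injective tensors, but the iteration may not reach it, and the usual remedy is damping. For classical binary models of bounded degree and polynomial dynamic range, an approximate fixed point can be found in polynomial time. We show that tensor networks are different: finding real messages that form an approximate fixed point of a real tensor network is PPAD-complete. This holds on the square lattice, with bond dimension two, polynomially conditioned tensors and inverse-polynomial accuracy. Hence, unless PPAD is easy, no damping rule, schedule or double-loop method that keeps real data real converges in polynomial time. The proof writes BP as a recursion on means and variances, controls the variances separately, and embeds a nonconvex saddle-point problem in the means. We also show that the obstruction is global. For arbitrary injective complex tensors, an alternating form of damping, with a constant that depends only on the degree, makes every nondegenerate fixed point locally stable.
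\end{abstract}

\section{Introduction}

Consider a quantum state described by a tensor network on a graph $G=(V,E)$ with $n$ vertices and maximum degree $d$. Each edge carries a bond space $\C^\chi$. Each vertex $v$ carries a tensor, viewed as a linear map $\mb A_v$ from the product of its bond spaces to a physical space. The norm of the state is the contraction of the Gram matrices
\begin{equation}\label{eq:gram}
 \mb W_v=\mb A_v\herm\mb A_v ,
\end{equation}
and computing it is \#P-hard \cite{Schuch07}. Belief propagation (BP) approximates the contraction by passing positive semidefinite matrices along the edges \cite{Cao17,Alkabetz21}. Its fixed points define the gauge used by simple-update methods \cite{Alkabetz21,Tindall23}, underlie classical simulations of quantum processors \cite{Tindall24}, and are the base points of rigorous expansions \cite{Midha26}.

All of these uses presuppose that a fixed point can be found. The convergence guarantees that we know of on general graphs require strongly injective tensors, for which $\mb W_v$ is close to a multiple of the identity and BP is a contraction \cite{Midha26b}. The question considered here is whether damping, or some other modification, can make BP converge efficiently for arbitrary tensors.

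For classical graphical models, there are good reasons for optimism. Plain damping can fail \cite{Heskes02,Watanabe26}, but the fixed points are stationary points of a free energy that is bounded below \cite{Yedidia05}, and double-loop methods decrease this energy \cite{Yuille02,Heskes03}. For binary pairwise models with potentials in $[1/\psi,\psi]$, Shin \cite{Shin14} finds an $\varepsilon$-approximate fixed point in $(\psi+2)^{O(d)}n^2\varepsilon^{-4}\log^3(n/\varepsilon)$ iterations, with no contraction hypothesis.

A related work is the analysis of generalized approximate message passing (GAMP) with arbitrary matrices by Rangan, Schniter, Fletcher and Sarkar \cite{RSFS}. They treat the variances separately and recognize the remaining recursion on the means as a primal-dual method for a saddle-point problem. Under strict convexity, they show that damping makes this method locally stable, in an amount set by the spectral norm of a matrix normalized at the fixed point. We give a similar stability analysis for tensor networks.

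Our main result is negative. We exhibit tensor networks on which BP is a recursion on means and variances, and on which the means can be made to solve saddle-point problems with no convexity at all. It follows (Theorem~\ref{thm:main}) that finding a real approximate fixed point of a real tensor network is PPAD-complete. The hard instances have bounded degree, binary bonds, and polynomial condition number and accuracy, which is the regime in which Shin's algorithm is polynomial. The last step of the reduction adapts an idea of Bernasconi and Castiglioni \cite{BC26} from min-max optimization.

The stability analysis leads to a positive result. In the gauge defined by a fixed point, the linearization of BP is governed by a self-adjoint operator of norm at most $d$. We use this to give a damped update that stabilizes every nondegenerate fixed point of every injective network (Theorem~\ref{thm:local}).

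The scope of Theorem~\ref{thm:main} should be noted. It concerns real messages, and so it applies to every method that stays real on real inputs, as BP and its usual variants do from the standard initialization. We do not determine the complexity of the problem in which non-real messages may be returned.

\emph{Notation}: Matrices and vectors are in boldface, $\preceq$ is the semidefinite order, $\|\cdot\|_2$ is the spectral or Euclidean norm, and $\clip(x)=\min\{1,\max\{0,x\}\}$ acts component-wise. The constants in $O(\cdot)$ are absolute.

\section{Damped Tensor-Network BP}

\subsection{Review of BP}

We assume that the tensors are \emph{injective}, i.e., $\mb W_v\succ0$, and we let $\kappa$ be the largest condition number of the $\mb W_v$. A \emph{message} $\mb M_{u\to v}$ is a $\chi\times\chi$ Hermitian positive semidefinite matrix of trace one. Given messages $\mb M$ on all directed edges, let
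\begin{equation}\label{eq:bp}
 \mb N_{v\to u}=\tr_{\partial v\setminus u}\Big[\mb W_v\Big(\mb I\otimes\bigotimes_{w\in\partial v\setminus u}\mb M_{w\to v}\Big)\Big],
 \qquad
 \Phi_{v\to u}(\mb M)=\frac{\mb N_{v\to u}\tran}{\tr \mb N_{v\to u}},
\end{equation}
where the partial trace is over all bonds of $v$ except the one leading to $u$. The eigenvalues of $\mb N_{v\to u}$ lie between the extreme eigenvalues of $\mb W_v$, and hence
\begin{equation}\label{eq:lower}
 \Phi_{v\to u}(\mb M)\succeq \mb I/(\kappa\chi).
\end{equation}
We call $\mb M$ an \emph{$\varepsilon$-fixed point} if $\|\mb M_{v\to u}-\Phi_{v\to u}(\mb M)\|_2\le\varepsilon$ on every directed edge. By \eqref{eq:lower}, this additive notion and the multiplicative notion used in \cite{Shin14} differ only by a factor $\kappa\chi$ in $\varepsilon$.

The network is \emph{real} if every $\mb W_v$ is real. In that case $\Phi$ maps real messages to real messages, and Brouwer's theorem gives a real fixed point.

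\subsection{Damping}

Damped BP starts from $\mb M^0_{v\to u}=\mb I/\chi$ and iterates
\begin{equation}\label{eq:damp}
 \mb M^{t+1}_{v\to u}=(1-\theta^t_{v\to u})\mb M^t_{v\to u}+\theta^t_{v\to u}\Phi_{v\to u}(\mb M^t).
\end{equation}
The constants $\theta^t_{v\to u}\in[0,1]$ may depend on the network and on the past iterates, so \eqref{eq:damp} includes sequential and adaptive schedules. On a real network, all the iterates are real.

\subsection{Relation to Primal-Dual Methods}

The saddle-point problem behind GAMP in \cite{RSFS} is $\min_{\mb x}\max_{\mb s}\ \mb s\tran\mb A\mb x-F^*(\mb s)+G(\mb x)$, with $F$ and $G$ separable and convex. When the gradients exist, its optimality conditions are $\mb s=\nabla F(\mb A\mb x)$ and $\mb x=\nabla G^*(-\mb A\tran\mb s)$. In terms of $\mb z=(\mb A\mb x,\mb A\tran\mb s)$, they have the form
\begin{equation}\label{eq:sym}
 \mb z=\mb h+\mb J\,\mb r(\mb z),\qquad \mb J=\mb J\tran,\qquad [\mb r(\mb z)]_k=r_k(z_k).
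\end{equation}
Here $\mb J$ couples primal coordinates only to dual ones, the dual responses $r_k$ are increasing, and the primal ones are decreasing. We will see that tensor-network BP realizes \eqref{eq:sym} with none of these restrictions.

\section{Hardness of Global Convergence}

\subsection{Main Result}

Let \textsc{Real-BP} be the following problem: given a graph, rational symmetric positive definite matrices $\mb W_v$ and a rational $\varepsilon>0$, find an $\varepsilon$-fixed point with real rational entries. Recall that PPAD is the class of search problems for which computing Brouwer fixed points and Nash equilibria is complete \cite{Papa94,Rubinstein18}.

\begin{theorem}\label{thm:main}
\textsc{Real-BP} is PPAD-complete. For every fixed $\gamma>0$, it remains PPAD-hard when $G$ is a square lattice with open boundary, $\chi=2$, $\kappa\le n^\gamma$ and $\varepsilon\ge n^{-\gamma}$.
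\end{theorem}

The proof is given at the end of this section. The theorem has two direct consequences.

First, unless all of PPAD can be solved in polynomial time, no efficiently computable choice of damping constants brings \eqref{eq:damp} to an $\varepsilon$-fixed point in time polynomial in the input length, $\kappa$ and $1/\varepsilon$. The same holds for momentum, Anderson mixing, Newton's method and double-loop methods started from real messages. Since real networks are among the complex ones, these methods have no such guarantee for complex networks either.

Second, the classical method of proof cannot be repaired. Suppose there were a free energy and an update rule on real messages of polynomial bit length, both computable in polynomial time, such that the update lowers the energy except at $\varepsilon$-fixed points. Then \textsc{Real-BP} would be in the local search class PLS, and so PPAD would be contained in PLS.

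\subsection{Means and Variances}

The first step extracts a recursion on means from BP.

\begin{definition}
A \emph{hub network of size $U\ge2$} consists of a rational symmetric matrix $\mb K$ and rational vectors $\mb a,\bm\tau$, with $\tau_k\ge1$, such that the dimension and the magnitudes of all entries are at most $U$. A \emph{solution} is a rational vector $\mb y$ with
\begin{equation}\label{eq:hub}
 \Big|y_k-a_k-\sum_l K_{kl}\,g(y_l,\tau_l)\Big|\le\frac1U\quad\text{for all }k,
 \qquad g(y,\tau):=\frac{y}{y^2+\tau}.
\end{equation}
\end{definition}

Sizes are integers written in unary, here and below.

\begin{theorem}\label{thm:hub}
From a hub network of size $U$, one can construct in polynomial time an instance of \textsc{Real-BP} on a square lattice, with $\chi=2$ and $n,\kappa,1/\varepsilon\le U^{O(1)}$, such that every real $\varepsilon$-fixed point yields a solution of the hub network in polynomial time.
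\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:hub}. \end{IEEEproof}

The function $g$ plays the role of a scalar estimation function in GAMP, with $\tau$ as its variance parameter. The analysis in \cite{RSFS} requires estimation functions with slopes in $(0,1)$. In contrast, the slope of $g(\cdot,\tau)$ is negative for $y^2>\tau$.

\subsection{Arbitrary Responses}

The second step shows that this one function generates all others.

\begin{definition}
A \emph{symmetric network of size $B\ge2$} is a system \eqref{eq:sym} with rational $\mb J$ and $\mb h$, such that the dimension and the magnitudes of all entries are at most $B$. Each response $r_k$ is piecewise quadratic with rational data, is $B$-Lipschitz, is bounded in magnitude by $B$, and vanishes outside $[-B,B]$. A \emph{solution} is a rational $\mb z$ with $\|\mb z-\mb h-\mb J\mb r(\mb z)\|_\infty\le1/B$.
\end{definition}

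\begin{theorem}\label{thm:univ}
From a symmetric network of size $B$, one can construct in polynomial time a hub network of size $B^{O(1)}$, each of whose solutions yields a solution of the symmetric network in polynomial time.
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:univ}. \end{IEEEproof}

There are two obstacles. Since $\mb K$ must be symmetric, translates of $g$ can be added but not subtracted. Also, an approximation that is accurate only on an interval may create spurious solutions outside it. We overcome both with a long row of equally spaced translates. Their sum nearly cancels, and a small modulation of their variances leaves the desired response. The interval of accuracy grows as a power of the length of the row, while the largest possible output grows only logarithmically.

\subsection{Saddle-Point Problems}

The last step encodes a game by pairs of primal and dual variables.

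\begin{lemma}\label{lem:hard}
Finding a solution of a symmetric network is PPAD-hard.
\end{lemma}
\begin{IEEEproof} See Appendix~\ref{app:hard}. \end{IEEEproof}

Lemma~\ref{lem:hard} is a version of the hardness of nonconvex-nonconcave min-max optimization, shown for coupled constraints in \cite{DSZ21} and for product constraints in \cite{BC26}. We claim no novelty for its mechanism, which is that of \cite{BC26}. We give a full proof of the version that we need.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:hard} and Theorems~\ref{thm:univ} and~\ref{thm:hub} give hardness on the square lattice with $\chi=2$ and with polynomial $\kappa$ and $1/\varepsilon$. Enlarge the lattice polynomially by adding sites with $\mb W_v=\mb I$, and give the old sites identity factors on their new bonds. This changes neither $\kappa$ nor the equations for the old messages, and it achieves $\kappa,1/\varepsilon\le n^\gamma$.

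For membership, let $\Pi$ be the Euclidean projection onto the convex set of real messages. The map $\Phi\circ\Pi$ sends the cube of tuples of symmetric matrices with entries in $[-1,1]$ to itself. Its Lipschitz constant has polynomial bit length, and it can be evaluated to any number of bits in polynomial time. Finding a point that such a map moves by at most a given tolerance is in PPAD \cite{Papa94,EY10}. Since $\Pi$ is nonexpansive and fixes the range of $\Phi$, we have $\|\Pi\mb X-\Phi(\Pi\mb X)\|\le\|\mb X-\Phi(\Pi\mb X)\|$ in the Euclidean norm. With tolerance $\varepsilon/2$, any rational messages close enough to $\Pi\mb X$ therefore form an $\varepsilon$-fixed point.
\end{IEEEproof}

\section{Local Stability for Arbitrary Tensors}

We now return to complex networks and show that damping can succeed near a fixed point. For a directed edge $u\to v$ with positive definite messages, write $\mb P=\mb M_{u\to v}$, $\mb Q=\mb M_{v\to u}\tran$ and $\mb N=\mb N_{v\to u}$. Let $\mb T$ be the unique positive definite solution of $\mb T\mb Q\mb T=\mb P$. The \emph{reflected update} with constant $\theta$ is
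\begin{equation}\label{eq:refl}
 \mb M_{u\to v}\ \gets\ (1-\theta)\mb P+\theta\,\frac{\tr(\mb P\mb Q)}{\tr(\mb P\mb N)}\,\mb T\mb N\mb T ,
\end{equation}
applied to all directed edges in parallel and followed by trace normalization. Thus each message is damped toward the BP output of the \emph{opposite} direction, transported by $\mb T$. The cost beyond BP is a fixed number of $\chi\times\chi$ matrix operations per edge. Every BP fixed point is fixed by \eqref{eq:refl}.

Call a BP fixed point \emph{nondegenerate} if $1$ is not an eigenvalue of the Jacobian of $\Phi$ there. Call it \emph{locally stable} for an iteration if the iterates are defined and converge to it from all nearby messages.

\begin{theorem}\label{thm:local}
Consider a nondegenerate BP fixed point of an injective tensor network, and apply \eqref{eq:refl} with the constants $\theta,-\theta,\theta,-\theta,\dots$. In suitable coordinates, two consecutive steps have the Jacobian $\mb I-\theta^2\Ht^2$, where $\Ht$ is self-adjoint and invertible and $\|\Ht\|_2\le d$. Hence the fixed point is locally stable if
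\begin{equation}\label{eq:cond}
 0<\theta^2\|\Ht\|_2^2<2,
\end{equation}
and in particular if $\theta=1/d$.
\end{theorem}
\begin{IEEEproof} See Appendix~\ref{app:local}. \end{IEEEproof}

Condition \eqref{eq:cond} is the counterpart of the condition $\theta_s\theta_x\|\widetilde{\mb A}\|_2^2<1$ in \cite[Theorem~3]{RSFS}, with the BP gauge in place of the row-column normalization. The alternating sign replaces the convexity assumed there. Sign-changing stepsizes were used for gradient descent-ascent in \cite{Shugart25}. Newton's method also converges near a nondegenerate fixed point, but it solves a global linear system at each step, while \eqref{eq:refl} is local. Theorem~\ref{thm:local} gives no bound on the size of the basin of attraction.

\section*{Conclusions}

Damping can stabilize any nondegenerate BP fixed point of an injective tensor network. Finding a real fixed point from scratch, however, is as hard as finding a Nash equilibrium, already for bond dimension two on the square lattice. Two questions remain. The first is the complexity when non-real messages are allowed. The means in our construction then become complex, and the proof does not control the resulting solutions. The second is whether hardness persists for constant $\kappa$ and $\varepsilon$.

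\appendices

\section{Proof of Theorem~\ref{thm:hub}}\label{app:hub}

\subsection{The tensors}

Index each bond by $\{0,1\}$. It is convenient to let every message be conjugated by the swap $\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ as it crosses an edge. Absorbing the swap into the tensor at one end of the edge recovers the convention \eqref{eq:bp}, and changes neither condition numbers nor residuals.

For a real $2\times2$ matrix $\mb M\succeq0$ with $M_{00}>0$, write
\[
 \overline{\mb M}=\frac{\mb M}{M_{00}}=\begin{bmatrix}1&\mu\\ \mu&s\end{bmatrix},
 \qquad
 \sigma=s-\mu^2=\min_{c\in\R}\,(-c,1)\,\overline{\mb M}\,(-c,1)\tran .
\]
We call $\mu$, $s$ and $\sigma$ the mean, second moment and variance of $\mb M$. Indeed, $\overline{\mb M}=\mathbb E[(1,Y)\tran(1,Y)]$ for a real random variable $Y$ with these moments. The last formula shows that $\sigma$ is concave and monotone in $\overline{\mb M}$.

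We use five kinds of tensors. With normalized inputs $\overline{\mb M}$, each produces on any one of its legs, after the swap, a matrix $\lambda\mb O$ with $O_{00}=1$. We call $\mb O$ the \emph{ideal output} and $\lambda$ the \emph{weight}. Except for the source, $\mb W=\bm\omega\bm\omega\tran$. The formulas below follow by contracting $\bm\omega$ with independent vectors $(1,Y)$.

\begin{itemize}
\item A \emph{source} has one leg and $\mb W=\left[\begin{smallmatrix}a^2+\tau&a\\a&1\end{smallmatrix}\right]$. Its output has mean $a$ and variance $\tau$, and $\lambda=1$.
\item A \emph{wire} has $\bm\omega=\mb e_{10}+\mb e_{01}$. Its output equals its input, and $\lambda=1$.
\item An \emph{adder} has $\bm\omega=\mb e_{100}+\mb e_{010}+\mb e_{001}$. Its output represents $Y_1+Y_2$, so that means and variances add, and $\lambda=1$. (That this tensor adds numbers is known \cite{Coecke11}.)
\item A \emph{coupler} of strength $t$ has $\bm\omega=t\mb e_{00}+\mb e_{11}$. It produces $\left[\begin{smallmatrix}s&t\mu\\t\mu&t^2\end{smallmatrix}\right]$. Thus its output has mean $t\,g(\mu,\sigma)$ and second moment $t^2/s$, and $\lambda=s$.
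\item A \emph{crossing} is the tensor product of two wires. Each strand outputs its own input. The weight is $\lambda=\mathbb E(Y+Y')^2\ge\sigma+\sigma'$, where $Y$ and $Y'$ represent the two inputs of the other strand.
\end{itemize}

\subsection{The network}

Let $N=C_1U^6$ for a large absolute integer $C_1$. For every ordered pair $(k,l)$, including $k=l$, take $N$ couplers of strength $K_{kl}/(2N)$. Assign one leg of each to $k$ and the other to $l$. The legs assigned to $k$ are its \emph{ports}. There are at most $2UN$ of them, and each has strength $|t|\le U/(2N)$. \emph{Hub $k$} is a tree of adders whose leaves are these ports and one source with parameters $(a_k,\tau_k)$.

This graph has maximum degree three. Draw it on a square lattice by placing its vertices along one row and giving each half-edge its own column and each edge its own row. Edges become lattice paths that meet only at their ends or at right-angle crossings. Put wires and crossings along these paths. The lattice has $n=U^{O(1)}$ sites and at most $2n$ bonds. Set
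\[
 S=8UN,\qquad \zeta=\frac1{C_2\,nNS^9},\qquad \varepsilon=\frac{\zeta^2}{4U^2},
\]
for a large absolute integer $C_2$. Replace every $\mb W$ by $\mb W+\zeta\mb I$, and put identity factors on all unused legs. The network is then injective, with $\kappa\le2U^2/\zeta$.

If the two strands of each crossing are regarded as separate, then every used bond belongs to exactly one hub. We call a message \emph{outward} if it points away from the source of that hub, and \emph{inward} otherwise.

Fix a real $\varepsilon$-fixed point. Let $\mb M$ be a message on a used bond and $\Phi$ the corresponding BP output. By \eqref{eq:lower}, $(1-\zeta)\Phi\preceq\mb M\preceq(1+\zeta)\Phi$. Hence $\mb M\succ0$ and
\begin{equation}\label{eq:rel}
 q^{-1}\overline\Phi\preceq\overline{\mb M}\preceq q\,\overline\Phi,
 \qquad q=\frac{1+\zeta}{1-\zeta},\qquad q^{2n}\le2 .
\end{equation}
The term $\zeta\mb I$ adds $\zeta\prod_j(1+s_j)\,\mb I$ to $\lambda\mb O$, where $s_j$ are the second moments of the inputs on the other used legs. There are at most three such legs. Therefore
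\begin{equation}\label{eq:mix}
 \overline\Phi=(1-p)\mb O+p\mb I,\qquad 0\le p\le\min\Big\{1,\ \frac\zeta\lambda\prod_j(1+s_j)\Big\}.
\end{equation}

\subsection{The variances}

\begin{lemma}\label{lem:var}
Every outward message has variance at least $1/2$. Every message on a used bond has second moment at most $S^2$.
\end{lemma}
\begin{IEEEproof}
The ideal output of a source has variance at least one. At a wire, adder or crossing, an ideal outward output has at least the variance of the outward input on the same strand or adder. By concavity, the mixture \eqref{eq:mix} does not decrease $\min\{\sigma,1\}$, whatever the value of $p$. By \eqref{eq:rel}, passing to $\mb M$ loses at most a factor $q$. Induction on the distance from the source gives $\sigma\ge q^{-2n}\ge1/2$.

The inputs of a coupler are outward, so its ideal output has second moment at most $2t^2\le1$. Now track the quantity $\max\{1,\sqrt s\}$. It equals one for the ideal output of a coupler and is at most $2U$ for that of a source. It is subadditive at adders, is not increased by \eqref{eq:mix}, and grows by at most a factor $q$ in \eqref{eq:rel}. Induction from the leaves of the hub bounds it by $q^{2n}(2UN+2U)\le S$.
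\end{IEEEproof}

\subsection{The means}

One input of each strand of a crossing is outward. Lemma~\ref{lem:var} therefore gives $\lambda\ge1/2$ for every tensor, and so $p=O(\zeta S^6)$. Ideal outputs have entries $O(S^2)$ and means $O(S)$. By \eqref{eq:rel} and \eqref{eq:mix}, each $\overline{\mb M}$ differs entrywise by $O(\zeta S^8)$ from the ideal output of its actual inputs. Their means and variances thus differ by at most some $\xi=O(\zeta S^9)$. For $C_2$ large, $n\xi\le1/N$.

Let $\mu_e$ and $\sigma_e$ be the mean and variance of the inward message at port $e$, and let $t_e$ be the strength of its coupler. The ideal second moment there is at most $2t_e^2$, so
\[
 |\mu_e|\le\sqrt2\,|t_e|+\xi,\qquad 0\le\sigma_e\le2t_e^2+\xi .
\]
Define the rational numbers
\[
 y_k=a_k+\sum_{e\text{ port of }k}\mu_e .
\]
Within a hub, means and variances add, with an error of at most $\xi$ per bond. Hence the outward message at a port $e$ of hub $l$ has mean and variance
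\[
 y_l-\mu_e+O(n\xi)=y_l+O(U/N),\qquad
 \tau_l+\sum_{f\ne e}\sigma_f+O(n\xi)=\tau_l+O(U^3/N).
\]
The function $g$ is Lipschitz on $\R\times[1/2,\infty)$ with an absolute constant. So the inward mean at the other port of the same coupler is
\[
 t_e\big(g(y_l,\tau_l)+O(U^3/N)\big)+O(\xi).
\]
Sum this over the ports of $k$. The strengths of those that lead to hub $l$ add up to $K_{kl}$, also when $l=k$, and $\sum_e|t_e|\le U^2$. We obtain
\[
 y_k=a_k+\sum_lK_{kl}\,g(y_l,\tau_l)+O(U^5/N),
\]
which is \eqref{eq:hub} when $C_1$ is large.

\section{Proof of Theorem~\ref{thm:univ}}\label{app:univ}

We first evaluate the response of a row of hubs.

\begin{lemma}\label{lem:row}
Let $w\ge2$ and $R\ge w^2$ be integers. Let $c:\R\to[-1,1]$ be differentiable, with $|c'|\le p$ and with $c'$ Lipschitz with constant $p/w^3$. Put
\[
 X(y)=\sum_{j=-R}^{R}g\big(y-j,\ w^2+c(j)\big).
\]
Then $X(y)=O(\log R)$ for all real $y$. For $|y|\le R/2$,
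\begin{equation}\label{eq:row}
 X(y)=\frac{\pi}{2w}\,c'(y)+O\Big(\frac p{w^2}+e^{-w}+\frac{|y|}R\Big).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $u=y-j$. Each term is at most $|u|/(1+u^2)$ in magnitude, and the $2R+1$ values of $u$ have unit spacing. This gives the first claim.

For the second, let $\omega^2=w^2+c(y)$, so that $\omega\ge w/2$. The partial fraction expansion of the cotangent gives
\[
 \lim_{R'\to\infty}\sum_{|j|\le R'}g(y-j,\omega^2)
 =\mathrm{Re}\,\big[\pi\cot\pi(y+\mathrm i\omega)\big]
 =\frac{\pi\sin2\pi y}{\cosh2\pi\omega-\cos2\pi y}=O(e^{-w}).
\]
For $j>R$, the terms with indices $\pm j$ add up to $g(j+y,\omega^2)-g(j-y,\omega^2)$. Since $|\partial_ug(u,\omega^2)|\le u^{-2}$, this is at most $8|y|/j^2$ in magnitude. Hence
\[
 \sum_{|j|\le R}g(y-j,\omega^2)=O(e^{-w}+|y|/R).
\]
Subtracting this sum from $X(y)$ leaves
\begin{equation}\label{eq:diff}
 \sum_{|j|\le R}\frac{u\,(c(y)-c(j))}{(w^2+c(j)+u^2)(w^2+c(y)+u^2)} .
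\end{equation}
Each denominator is $(w^2+u^2)^2(1+O(w^{-2}))$. Each numerator is
\[
 c'(y)u^2+O\big(p\,u^2\min\{1,|u|/w^3\}\big).
\]
The function $u^2/(w^2+u^2)^2$ has integral $\pi/(2w)$ and total variation $w^{-2}$, and the omitted indices have $|u|\ge R/2\ge w^2/2$. Thus
\[
 \sum_{|j|\le R}\frac{u^2}{(w^2+u^2)^2}=\frac\pi{2w}+O(w^{-2}).
\]
The errors in the numerators contribute $O(p/w)\cdot O(1/w)$ over $|u|\le w^2$, and $O(p\sum u^{-2})=O(p/w^2)$ over $|u|>w^2$. So \eqref{eq:diff} equals $\pi c'(y)/(2w)+O(p/w^2)$.
\end{IEEEproof}

Now take a symmetric network of size $B$. Let $w=C_3B^4$ for a large absolute integer $C_3$, let $R=w^{14}$, and let $\rho$ be an integer within one of $2B^2w^4/\pi$. Define
\[
 c_k(y)=\frac1{B^2}\int_0^{y/w^3}r_k(z)\,\mathrm dz .
\]
This function satisfies the hypotheses of Lemma~\ref{lem:row} with $p=1/(Bw^3)$. Let $X_k$ be the corresponding sum. Introduce a hub $(k,j)$ for each $k$ and each $|j|\le R$, with the rational data
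\[
 a_{(k,j)}=w^3h_k-j,\qquad \tau_{(k,j)}=w^2+c_k(j),\qquad K_{(k,j),(l,j')}=w^3\rho J_{kl}.
\]
The matrix $\mb K$ is symmetric, and these data form a hub network of size $U=w^{20}$.

Given a solution $\mb y$, put
\[
 z_k=h_k+\rho\sum_lJ_{kl}\sum_{j}g\big(y_{(l,j)},\tau_{(l,j)}\big).
\]
Then \eqref{eq:hub} says that $|y_{(k,j)}-(w^3z_k-j)|\le1/U$. Since $g(\cdot,\tau)$ is $1$-Lipschitz for $\tau\ge1$, and $B^2\rho R/U=O(1/w)$,
\begin{equation}\label{eq:z}
 z_k=h_k+\sum_lJ_{kl}\,\rho X_l(w^3z_l)+O(1/w).
\end{equation}
The global bound in Lemma~\ref{lem:row} now gives
\[
 w^3|z_k|=O(B^4w^7\log R)=O(w^8\log w),
\]
which is below $R/2$ for $C_3$ large. So \eqref{eq:row} applies at every $w^3z_l$, and
\[
 \rho X_l(w^3z_l)=r_l(z_l)+O\Big(\frac Bw+B^2w^4e^{-w}+\frac{B^2\log w}{w^2}\Big)=r_l(z_l)+O(B/w).
\]
Substituting this in \eqref{eq:z} gives $\|\mb z-\mb h-\mb J\mb r(\mb z)\|_\infty=O(B^3/w)$. This is at most $1/B$ for $C_3$ large.

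\section{Proof of Lemma~\ref{lem:hard}}\label{app:hard}

\subsection{The game}

We use the following theorem of Rubinstein \cite{Rubinstein18}: for some constant $\varepsilon_0>0$, it is PPAD-hard to find an $\varepsilon_0$-approximate Nash equilibrium of a polymatrix game of degree three with two actions per player and payoffs in $[0,1]$.

Given such a game with $m$ players, let $u_q$ be the probability that player $q$ takes the second action. Let $F_q(\mb u)$ be $5/\varepsilon_0$ times the expected advantage of that action. Then $\mb F(\mb u)=\mb C\mb u+\mb b$ is affine. Call $\mb u\in[0,1]^m$ \emph{good} if, for all $q$,
\[
 F_q(\mb u)\ge5\ \Rightarrow\ u_q=1,\qquad F_q(\mb u)\le-5\ \Rightarrow\ u_q=0 .
\]
A good vector is an $\varepsilon_0$-approximate equilibrium. Choose an integer $D=O(m)$, with $D\ge\max\{m,20\}$, that bounds all $|F_q|$ on the cube and all absolute column sums of $\mb C$. Set
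\[
 P=D^5,\qquad Q=12D^8,\qquad \eta=D^{-8}.
\]

\subsection{A cubic saddle-point problem}

The variables are $\mb u,\mb s\in[0,1]^m$ and, for each $q\le m$ and $i\in\{0,\dots,Q\}$, a dual copy $\mb v_{qi}\in[0,1]^m$ and a primal copy $\mb v'_{qi}\in[0,1]^m$ of the whole strategy profile. Collect them in a vector $\mb x$. Put
\[
 \del_{qi}=\mb v_{qi}-\mb v'_{qi},\quad \lambda_{qi}=Qu_q-i,\quad
 o_q=\sum_i\|\del_{qi}\|_2^2,\quad f_q=\sum_i\del_{qi}\tran\mb F(\mb v'_{qi}),
\]
and define the cubic polynomial
\[
 \mathcal E(\mb x)=\sum_q\Big[s_qf_q+\frac12\sum_i\lambda_{qi}\|\del_{qi}\|_2^2+Ps_qF_q(\mb u)-3PDu_q\Big].
\]
Let $\beta_k$ equal $1$, $-1$, $1/P$ and $1/(PD)$ on the coordinates of $\mb v$, $\mb v'$, $\mb s$ and $\mb u$, respectively.

\begin{lemma}\label{lem:saddle}
Suppose that
\begin{equation}\label{eq:kkt}
 x_k=\clip\big(\beta_k\,\partial_k\mathcal E(\mb x)+e_k\big),\qquad |e_k|\le\eta,
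\end{equation}
for all $k$. Then $\mb u$ or one of the $\mb v'_{qi}$ is good.
\end{lemma}
\begin{IEEEproof}
Write $\pm\eta$ for an error of at most $\eta$ in each coordinate. Then \eqref{eq:kkt} reads
\begin{align}
 \mb v_{qi}&=\clip\big(s_q\mb F(\mb v'_{qi})+\lambda_{qi}\del_{qi}\pm\eta\big),\label{eq:v}\\
 \mb v'_{qi}&=\clip\big(s_q\mb F(\mb v'_{qi})+\lambda_{qi}\del_{qi}-s_q\mb C\tran\del_{qi}\pm\eta\big),\label{eq:vp}\\
 s_q&=\clip\big(F_q(\mb u)+f_q/P\pm\eta\big),\label{eq:s}\\
 u_q&=\clip\big(6D^2o_q+[\mb C\tran\mb s]_q/D-3\pm\eta\big).\label{eq:u}
\end{align}
Assume that no $\mb v'_{qi}$ is good. We establish three facts.

(i) \emph{$|f_q|\le P$.} Let $\delta$ be a coordinate of $\del_{qi}$. The corresponding arguments in \eqref{eq:v} and \eqref{eq:vp} are both within $2D+1$ of $\lambda_{qi}\delta$. If $|\lambda_{qi}\delta|>3D$, they would be clipped to the same value, forcing $\delta=0$, which is absurd. Hence $|\delta|\le\min\{1,3D/|\lambda_{qi}|\}$. As $i$ varies, the $\lambda_{qi}$ have unit spacing and magnitude at most $Q$. So these bounds sum to at most $2+6D(1+\ln Q)$. Therefore
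\[
 |f_q|\le7D^3(1+\ln Q)\le D^5,
\]
where the last step uses $D\ge20$.

(ii) \emph{If $s_q=0$, then $u_q=0$.} In this case, \eqref{eq:v} and \eqref{eq:vp} give $\|\del_{qi}\|_\infty\le2\eta$ for all $i$. Thus $6D^2o_q\le24D^3(Q+1)\eta^2\le1$. The argument in \eqref{eq:u} is then at most $1+1-3+1=0$.

(iii) \emph{If $s_q=1$, then $u_q=1$.} Since $u_q\in[0,1]$, some $i$ has $|\lambda_{qi}|\le1$. If $\|\del_{qi}\|_\infty\le1/D$ for this $i$, then the argument in \eqref{eq:vp} is within $3$ of $\mb F(\mb v'_{qi})$ in each coordinate, and $\mb v'_{qi}$ is good. We excluded this, so $o_q\ge D^{-2}$. The argument in \eqref{eq:u} is then at least $6-1-3-1=1$.

Now, if $F_q(\mb u)\ge5$, then (i) and \eqref{eq:s} give $s_q=1$, and (iii) gives $u_q=1$. If $F_q(\mb u)\le-5$, then $s_q=0$ in the same way, and (ii) gives $u_q=0$. So $\mb u$ is good.
\end{IEEEproof}

\subsection{The symmetric network}

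Apply the identity
\[
 24abc=(a+b+c)^3-(a+b-c)^3-(a-b+c)^3-(-a+b+c)^3
\]
to each cubic monomial of $\mathcal E$. This gives
\[
 \mathcal E(\mb x)=\mb h_0\tran\mb x+\tfrac12\mb x\tran\mb J_0\mb x+\tfrac13\sum_\ell\alpha_\ell[\mb G\mb x]_\ell^3,
\]
where $\mb J_0$ is symmetric and each row of $\mb G$ has absolute sum at most $3$. All dimensions and coefficients are bounded by $D^{O(1)}$. Take
\[
 \mb J=\begin{bmatrix}\mb J_0&\mb G\tran\\ \mb G&\mb 0\end{bmatrix},\qquad
 \mb h=\begin{bmatrix}\mb h_0\\ \mb 0\end{bmatrix},\qquad
 r_k(z)=\clip(\beta_kz),\qquad r_\ell(z)=\alpha_\ell\min\{z^2,16\},
\]
where $k$ indexes the first block and $\ell$ the second.

Choose an integer $Z=D^{O(1)}$ that exceeds $1+|h_i|+\sum_j|J_{ij}|\sup|r_j|$ for every row $i$. Outside $[-Z,Z]$, let each response fall linearly to zero over a unit interval and stay zero. This does not increase $\sup|r_j|$. Any $\mb z$ with residual at most one therefore has $\|\mb z\|_\infty\le Z$ and is unaffected by the change. For every large enough $B=D^{O(1)}$, we now have a symmetric network of size $B$.

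Let $\mb z$ be a solution, and set $x_k=\clip(\beta_kz_k)$. The second block gives $|z_\ell-[\mb G\mb x]_\ell|\le1/B$. Hence $|z_\ell|\le4$ and
\[
 \big|r_\ell(z_\ell)-\alpha_\ell[\mb G\mb x]_\ell^2\big|\le8|\alpha_\ell|/B .
\]
The first block then gives $|z_k-\partial_k\mathcal E(\mb x)|\le D^{O(1)}/B$, where the numerator does not depend on $B$. Choose $B$ so that this is at most $\eta$. Since $|\beta_k|\le1$, \eqref{eq:kkt} holds. By Lemma~\ref{lem:saddle}, testing $\mb u$ and the polynomially many $\mb v'_{qi}$ produces a good vector.

\section{Proof of Theorem~\ref{thm:local}}\label{app:local}

\subsection{Normalization}

Rescaling any of the messages by positive constants only rescales the right side of \eqref{eq:refl}. So the update, like $\Phi$, acts on rays, and we may normalize the messages as we please.

Both maps are also covariant under a change of gauge on an edge. Such a change sends $\mb P$ to $\mb G\mb P\mb G\herm$ and $\mb Q$ to $(\mb G\herm)^{-1}\mb Q\mb G^{-1}$, and applies the compensating congruences to $\mb W_u$ and $\mb W_v$. Then $\mb N$ transforms like $\mb Q$, $\mb T$ transforms like $\mb P$, and both traces in \eqref{eq:refl} are unchanged.

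At the fixed point, take $\mb G$ to be $\mb T^{-1/2}$ followed by a suitable unitary, as in \cite{Tindall23}. Both messages on edge $e$ then equal one positive diagonal matrix $\Lam_e$. Scale it so that $\tr\Lam_e^2=1$. The fixed-point equations become
\begin{equation}\label{eq:vidal}
 \mb N_{v\to u}=Z_v\Lam_e,\qquad Z_v=\tr\Big[\mb W_v\bigotimes_{f\ni v}\Lam_f\Big],\qquad e=\{u,v\}.
\end{equation}
As coordinates for nearby rays, use $\mb M_{u\to v}=\Lam_e+\bm\Delta_{u\to v}$, with $\bm\Delta_{u\to v}$ Hermitian and $\tr(\bm\Delta_{u\to v}\Lam_e)=0$. Give the Hermitian matrices the real inner product $\tr(\mb X\mb Y)$.

For distinct edges $e,f$ at $v$, define a linear map $\mb L^v_{ef}$ by
\[
 \tr\big(\mb X\,\mb L^v_{ef}(\mb Y)\big)=\frac1{Z_v}\tr\Big[\mb W_v\Big(\mb X\otimes\mb Y\otimes\bigotimes_{e'\ne e,f}\Lam_{e'}\Big)\Big],
\]
with $\mb X$ on bond $e$ and $\mb Y$ on bond $f$. This map preserves the semidefinite order, and its adjoint is $\mb L^v_{fe}$. By \eqref{eq:vidal}, $\mb L^v_{ef}(\Lam_f)=\Lam_e$ and $\mb L^v_{fe}(\Lam_e)=\Lam_f$. In particular, $\mb L^v_{ef}$ maps $\Lam_f^\perp$ into $\Lam_e^\perp$.

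The self-adjoint map $\mb L^v_{fe}\mb L^v_{ef}$ preserves the set $\{\mb Y:-\Lam_f\preceq\mb Y\preceq\Lam_f\}$, which is a bounded neighborhood of zero. Its powers are therefore bounded, and so $\|\mb L^v_{ef}\|_2\le1$.

Let $\mb L$ act on the perturbations entering each vertex $v$ by the block matrix $(\mb L^v_{ef})$, with zero diagonal blocks. Then $\mb L$ is self-adjoint and $\|\mb L\|_2\le d-1$. Let $[\mb S\bm\Delta]_{u\to v}=\bm\Delta_{v\to u}\tran$, which defines a self-adjoint involution. The operator
\[
 \Ht=\mb L-\mb S
\]
is thus self-adjoint, with $\|\Ht\|_2\le d$.

\subsection{Linearization}

To first order,
\[
 \mb N_{v\to u}=Z_v\big(\Lam_e+[\mb L\bm\Delta]_{u\to v}\big),\qquad
 \mb Q=\Lam_e+[\mb S\bm\Delta]_{u\to v}.
\]
The Jacobian of $\Phi$ in our coordinates is therefore $\mb S\mb L$. Since $\mb S\mb L-\mb I=\mb S\Ht$, nondegeneracy means that $\Ht$ is invertible.

Using $\mb T\mb Q\mb T=\mb P$, write the right side of \eqref{eq:refl} as
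\[
 \mb P+\theta\,\mb T\Big[\frac{\tr(\mb P\mb Q)}{\tr(\mb P\mb N)}\mb N-\mb Q\Big]\mb T .
\]
All first-order perturbations are orthogonal to $\Lam_e$, so $\tr(\mb P\mb Q)=1$ and $\tr(\mb P\mb N)=Z_v$ to first order. The bracket thus vanishes at the fixed point and has linear part $[\Ht\bm\Delta]_{u\to v}$. As $\mb T=\mb I$ at the fixed point, one step has the Jacobian $\mb I+\theta\Ht$.

Two steps have the Jacobian $(\mb I-\theta\Ht)(\mb I+\theta\Ht)=\mb I-\theta^2\Ht^2$. Under \eqref{eq:cond}, its eigenvalues lie in $(-1,1)$. Both steps are smooth near the fixed point, where all messages are positive definite. Hence the even iterates converge from all nearby messages, and the odd iterates follow by continuity.

\end{document}
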